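\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Chimera States in Deterministic Networks:\\ exponentially long life and almost sure collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study chimera states in finite networks of identical smooth circle maps, without noise. For a class of rings of $N$ nonlocally coupled maps, we prove that a synchronized domain and an incoherent domain coexist for a time exponential in $N$, and that the whole ring synchronizes within another such time. Thus these chimeras are chaotic transients, as simulations of finite rings have long suggested. The collapse takes place for Lebesgue almost every initial condition, on every weakly coupled network of these maps. The systems are not uniformly hyperbolic: where the two domains meet, the local dynamics passes through a neutral fixed point. Our main tool is a distortion estimate that holds on the whole phase space, with constants independent of the network and of its size.
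\end{abstract}

\section{Introduction}

A network of identical units, in which no node is distinguished, can split into a coherent group and an incoherent one. Kuramoto and Battogtokh found such patterns on a ring of nonlocally coupled oscillators \cite{KB}, and Abrams and Strogatz named them \emph{chimera states} \cite{AS}. They have since been seen in coupled maps, in neuronal models and in experiments \cite{OMHS,PA}.

Much of the theory concerns infinitely many units. For a finite ring, Wolfrum and Omel'chenko discovered numerically that the chimera is a \emph{chaotic transient}. It ends in complete synchrony, after a time that grows exponentially with the number of nodes \cite{WO}. Pereira, van Strien and Tanzi, having described the hubs of heterogeneous networks on exponential time scales, ask at the end of \cite{PST} whether their approach can say something about chimeras. To our knowledge, the scenario of \cite{WO} has not been proved for any smooth deterministic ring.

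We prove it for a class of coupled circle maps. We obtain two things.

(i) \emph{Exponentially long life.} On a ring of $N$ nodes, a synchronized arc and an incoherent arc coexist up to time $e^{cN}$. Every node obeys the same equation, and the location of the arcs is arbitrary.

(ii) \emph{Almost sure collapse.} On this ring, and on any other weakly coupled network of the same maps, almost every orbit converges to the synchronous state. The time this takes is typically at most $e^{CN}$.

\subsection{Chimeras on a Ring and Informal Statement of Theorem~\ref{Thm:A}}

{\bf The Model.} The basic example is the real-analytic system on $(\R/2\Z)^N$ given by
\begin{equation}\label{Eq:Example}
x_i'=\sigma x_i-\frac{\sigma-\lambda_i}{\pi}\sin\pi x_i,\qquad
\lambda_i=1-\kappa\theta+\frac{\kappa}{N}\sum_{j=1}^N K\Big(\frac{i-j}{N}\Big)(1-\cos\pi x_j).
\end{equation}
Here $\sigma\ge2$ is an integer, $\kappa>0$ is the coupling strength, and $\theta>0$ is a threshold. The kernel $K$ is positive at short range and negative at longer range, for instance $K(r)=\cos 2\pi r$. The coupling is of Winfree type \cite{Win}.

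Each node is iterated by a map of degree $\sigma$ which fixes $0$ with multiplier $\lambda_i$. If $\lambda_i>1$ this map is expanding, and if $\lambda_i<1$ almost all of its orbits converge to $0$. For $\sigma=2$ these are, up to scale, the reduced maps $T_\beta$ of \cite{PST}.

\begin{quote}\itshape
{\bf Theorem A (Informal Statement in Special Case).} Take $K(r)=\cos2\pi r$, $0<\theta<1/2\pi$, $\kappa$ small and $\sigma$ large. Choose the initial states independently, uniformly on the circle along a suitable arc of the ring, and close to $0$ away from it. With probability exponentially close to one, at every time $t\le e^{cN}$ the states along a slowly moving arc are nearly equidistributed, and nearly all other states are exponentially close to $0$. By time $e^{CN}$ the whole ring has synchronized.
\end{quote}

\noindent{\bf Idea of the Proof.} The incoherent nodes keep $\lambda_i$ above $1$ near themselves and below $1$ far away. On a ring the multipliers vary continuously with position, so at the edges of the incoherent arc they pass through $1$. We first find a metric in which the network map never contracts, and a cone of densities that it preserves. This gives large deviation estimates valid at all times. A deterministic argument then controls the two edges.

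\section{Setting and Statement of the Main Theorems}

Let $\T=\R/2\Z$, let $|x|\in[0,1]$ be the distance from $x\in\T$ to $0$, and let $\Leb$ denote normalized Lebesgue measure. A \emph{network} is a real $N\times N$ matrix $W$. We put
\[
\|W\|:=\max\Big\{\max_i\sum_j|W_{ij}|,\ \max_j\sum_i|W_{ij}|\Big\}.
\]
The dynamics $x(t+1)=F(x(t))$ on $\T^N$ is given by
\begin{equation}\label{Eq:F}
F_i(x)=f(x_i)+\sum_{j=1}^N W_{ij}\,h(x_i,x_j)\mod 2.
\end{equation}
We fix a constant $B\ge1$ and make the following assumptions throughout.
\begin{itemize}
\item[(H1)] The \emph{local map} $f\in C^2(\R)$ is odd, and $f(x+2)=f(x)+2\sigma$ for an integer $\sigma\ge2$. Its multiplier $\lambda:=f'(0)$ lies in $[3/4,1)$, and for $x\in[0,1]$
\[
xf'(x)-f(x)\ge\sigma x^3/B,\qquad |f''(x)|\le B\sigma x.
\]
\item[(H2)] The \emph{coupling function} $h\in C^4(\T^2)$ is odd in the first variable and even in the second. The function $\phi(z):=\partial_1h(0,z)$ satisfies $\phi(0)=0$ and $\int_0^1\phi=1$.
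\end{itemize}
These hold for \eqref{Eq:Example}, and also for the diffusive coupling $h(x,z)=\pi^{-1}\sin\pi x\,(\cos\pi x-\cos\pi z)$; see Appendix~\ref{App:Ex}. If all rows of $W$ have the same nonzero sum, then $f(x)-\sigma x$ can be moved into the coupling. This turns \eqref{Eq:F} into a weighted network of Bernoulli maps, as in \cite{PST}.

The synchronous state $0\in\T^N$ is attracting. By \eqref{Eq:Local} below, there is $a_0\in(0,1/4]$, independent of $N$, such that for all sufficiently small $\|W\|$
\[
\max_i|F_i(x)|\le\tfrac{1+\lambda}{2}\max_i|x_i|\quad\text{on}\quad \mc U:=\{\max_i|x_i|\le a_0\}.
\]
The \emph{collapse time} is $\tau(x):=\inf\{t\ge0: F^t(x)\in\mc U\}$.

A \emph{ring} has its nodes at the positions $r_i=i/N\in\R/\Z$, and
\begin{equation}\label{Eq:Ring}
W_{ij}=\frac{\kappa}{N}K(r_i-r_j),\qquad \lambda=1-\kappa\theta,
\end{equation}
where $K:\R/\Z\to\R$ is even and of bounded variation, and $\theta>0$. Our only further assumption on the kernel is the classical one from neural field theory \cite{Am}.

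\begin{definition}\label{Def:Bump}
The pair $(K,\theta)$ has a \emph{stable bump} of width $w\in(0,1)$ if $K$ is Lipschitz near $0$ and near $w$, if $K(w)<0<K(0)$, and if
\[
\Phi(r):=\int_0^wK(r-r')\,dr'-\theta
\]
is positive on $(0,w)$ and negative on $(w,1)$.
\end{definition}

Examples are the cosine kernel, and the signed graph in which a node excites all nodes within a given distance and inhibits the others (Appendix~\ref{App:Ex}).

\begin{definition}\label{Def:Chimera}
A point $x\in\T^N$ is an \emph{$(\eps,\varrho)$-chimera} on the arc $J\subset\R/\Z$ if
\begin{enumerate}
\item all but at most $\eps N$ of the nodes with $r_i\notin J$ satisfy $|x_i|\le\varrho$;
\item for all arcs $J'\subset J$ and $I\subset\T$,
$\ \big|N^{-1}\#\{i: r_i\in J',\,x_i\in I\}-|J'|\Leb(I)\big|\le\eps$.
\end{enumerate}
\end{definition}

Given $a_1,\dots,a_N\in(0,1]$, we write $\mu$ for the normalized Lebesgue measure on the box $\{|x_i|\le a_i\text{ for all }i\}$.

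\begin{mtheorem}[Chimeras are exponentially long transients]\label{Thm:A}
Fix $B$, $h$, $\eps>0$, and a pair $(K,\theta)$ with a stable bump of width $w$. For every sufficiently small $\kappa>0$, and every sufficiently large $\sigma$ (depending on $\kappa$), there are $T_0,c_1,C_1>0$ such that the following holds on the ring \eqref{Eq:Ring} for all large $N$. Let
\[
a_i=\min\{1,e^{\kappa T_0\Phi(r_i)}\}.
\]
Then for all $x$ outside a set of $\mu$-measure at most $e^{-c_1N}$:
\begin{itemize}
\item[a)] for every $0\le t\le e^{c_1N}$, the point $F^t(x)$ is an $(\eps,e^{-c_1t})$-chimera on an arc $[\ell(t),\ell(t)+w]$, and
\[
|\ell(t)-\ell(s)|\le\eps\log\frac{t+T_0}{s+T_0}\qquad(0\le s\le t);
\]
\item[b)] $e^{c_1N}<\tau(x)\le e^{C_1N}$.
\end{itemize}
\end{mtheorem}

The initial states are independent and uniform, with an amplitude that depends on the position but not on $N$. This is how chimeras are usually prepared in simulations \cite{AS}. The collapse is a consequence of a general result, which needs neither a ring nor a large $\sigma$.

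\begin{mtheorem}[Almost sure synchronization]\label{Thm:B}
There is $\kappa_0>0$, depending only on $B$ and $h$, and for each $f$ there is $C_2>0$, such that for every $N$ and every network with $\|W\|\le\kappa_0$
\[
\Leb(\tau>t)\le\exp\big(-te^{-C_2N}\big)\qquad(t\ge0).
\]
In particular, Lebesgue almost every orbit converges exponentially fast to $0$.
\end{mtheorem}

\begin{remark}
The constant $\kappa_0$ does not depend on $1-\lambda$, so the coupling may well destabilize the fixed point of a node. The long lifetime in Theorem~\ref{Thm:A} is a collective effect: for $W=0$, Theorem~\ref{Thm:B} applied to each node gives $\Leb(\tau>t)\le N\exp(-te^{-C_2})$. The transient is also chaotic in an extensive sense. For $\eps\le w/4$, the estimates of Section~\ref{Sec:Cone} give $|\det DF|\ge4^{-N}(c\sigma)^{wN/4}$ at each of its points, with $c>0$ independent of $\sigma$ and $N$.
\end{remark}

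On networks made of communities, the weights need not change sign.

\begin{mtheorem}[Chimeras on modular networks]\label{Thm:C}
Fix $B$, $h$ and $\eps,\theta,\gamma_0,\bar K>0$. For every sufficiently small $\kappa>0$, and every sufficiently large $\sigma$ (depending on $\kappa$), there are $a,c_1,C_1>0$ such that the following holds for all large $N$. Let $\lambda=1-\kappa\theta$ and $W_{ij}=\kappa K_{ij}/N$ with $|K_{ij}|\le\bar K$. Let $S$ be a nonempty set of nodes with
\[
\frac1N\sum_{j\in S}K_{ij}\ge\theta+\gamma_0\quad(i\in S),\qquad \frac1N\sum_{j\in S}K_{ij}\le\theta-\gamma_0\quad(i\notin S).
\]
Take $a_i=1$ on $S$ and $a_i=a$ off $S$. Then, outside a set of $\mu$-measure at most $e^{-c_1N}$, we have $e^{c_1N}<\tau\le e^{C_1N}$, and for all $t\le e^{c_1N}$ and all arcs $I\subset\T$
\[
\max_{i\notin S}|x_i(t)|\le e^{-c_1t},\qquad \big|\#\{i\in S:x_i(t)\in I\}-|S|\Leb(I)\big|\le\eps N.
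\]
\end{mtheorem}

This covers the two-population geometry of \cite{AMSW}. Take two equal cliques joined by a regular bipartite graph of density $v<1$, let $S$ be either clique, and let $v/2<\theta<1/2$. It also covers the complete graph with $S$ the set of all nodes, where $\mu=\Leb$. Hence the exponential time scale in Theorem~\ref{Thm:B} cannot be improved.

\subsection{Literature Review and the Need for a Non-Hyperbolic Approach}

\begin{itemize}
\item {\bf Chimeras in infinite networks.} Continuum equations for phase oscillators are surveyed in \cite{Om}. For coupled maps, the closest rigorous work is by S\'elley and Tanzi \cite{ST}, who prove the stability of chimeras for finitely many clusters, each of infinite size. The mechanism we use, a fixed point whose stability is switched by the mean field, appears there and in \cite{PST}. These results concern neither rings nor the lifetime of a finite chimera.

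\item {\bf Chimeras in finite networks.} Weak chimeras \cite{AB} are invariant sets, and the stability of chimeras of globally coupled maps is studied in \cite{CG}. Transients that grow exponentially with the size go back to \cite{CK}. For chimeras and for the synchronization of circle maps they have been studied numerically in \cite{WO,MOF,MTP}.

\item {\bf Bumps.} Chimeras whose coherent domain is at rest, as ours is, are also called bump states \cite{LC}. The description of a bump by its two edges is due to Amari \cite{Am}. Stability over long times is known for networks of stochastic neurons \cite{AN}, where fresh randomness is supplied at every moment.

\item {\bf Ergodic theory of coupled maps.} Estimates uniform in the size of the system are available under uniform expansion \cite{KL,ETT}, or under hyperbolicity of all reduced maps \cite{PST}. Both assumptions fail at the edges of a chimera. Bahsoun and Korepanov \cite{BK} treat mean-field coupled intermittent maps in the infinite limit. Our cone combines the singular bound on $\rho'/\rho$ that they use in dimension one with coordinatewise bounds like those of \cite{ETT}. The new point is that it is invariant under the full $N$-dimensional map, even when many nodes are contracting.
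\end{itemize}

\section{Sketch of the Proof and the Use of a Singular Metric}

\subsection{A Single Driven Node}

Consider one node of \eqref{Eq:Example} with prescribed multipliers $\lambda(t)$, and let $y=|x|$. Near $0$ we have $\log y(t+1)\approx\log y(t)+\log\lambda(t)$. In the metric $dy/y$ this is an isometry, whether the fixed point attracts or repels. Away from $0$ the map expands this metric, and distortion is produced only where there is expansion to absorb it.

The same formula shows that a node has a long memory. If it has been attracted to $0$ for a time $t$, it needs a time of order $t$ to come back. The state of a node therefore depends on time averages of $\log\lambda(t)$ over its whole past.

\subsection{Steps of the Proof and Challenges}

\begin{itemize}
\item[(i)] We show that the network map does not contract the norm $\sum_i|dy_i|/y_i$. This gives an invariant cone of densities, and Theorem~\ref{Thm:B} (Section~\ref{Sec:Cone}).
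\item[(ii)] We prove three large deviation estimates, uniform in time. Nodes far from $0$ are randomized in one step, nodes repeatedly come close to $0$, and repelled nodes leave $0$ on time (Section~\ref{Sec:LD}).
\item[(iii)] We follow the two edges of the incoherent arc (Section~\ref{Sec:Ring}).
\end{itemize}
As in \cite{PST}, we separate exponentially rare events from an analysis of the remaining orbits, but we do not truncate the map. The difficulty in (iii) is that nothing restores the position of the arc, so small errors could accumulate for an exponentially long time and erode it. We compare each edge with its own running average, and show that the long memory of the nodes contracts the difference.

\paragraph{Notation.} The constants $c,C>0$ and those in $O(\cdot)$ depend only on $B$ and $h$, and in Section~\ref{Sec:Ring} also on $K$ and $\theta$. Their values may change from line to line. They never depend on $N$, $t$, $\sigma$ or $\kappa$.

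\section{Invariant Cone of Densities and Proof of Theorem~\ref{Thm:B}}\label{Sec:Cone}

\subsection{The Folded System}

Let $G:\R^N\to\R^N$ be given by the right hand side of \eqref{Eq:F}, without reduction modulo $2$. By (H1) and (H2), $F$ commutes with changing the sign of any coordinate. Hence $y_i(t):=|x_i(t)|$ evolves by
\[
y_i(t+1)=\dist\big(G_i(y(t)),2\Z\big).
\]
On $Q=(0,1)^N$ define
\[
\lambda_i=\lambda+\sum_jW_{ij}\phi(y_j),\qquad d_i=f'(y_i)+\sum_jW_{ij}\partial_1h(y_i,y_j),\qquad g(y)=\frac{\sigma y^2}{1+\sigma y^2}.
\]
We write $g_i=g(y_i)$, and note that $y_i^2\le2g_i$. From now on $\|W\|\le\kappa_0$.

\begin{lemma}\label{Lem:Local}
If $\kappa_0$ is small, then $\lambda_i\in[1/2,3/2]$ and
\begin{equation}\label{Eq:Local}
\lambda_i+c\sigma y_i^2\le\frac{G_i}{y_i}\le d_i-c\sigma y_i^2,\qquad d_i\le\lambda_i+C\sigma y_i^2.
\end{equation}
Moreover, $G$ is a diffeomorphism from $Q$ onto $(0,\sigma)^N$.
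\end{lemma}

\begin{proof}
By (H1), $(f(x)/x)'\ge\sigma x/B$. So on $(0,1]$
\[
\lambda+\frac{\sigma x^2}{2B}\le\frac{f(x)}x\le f'(x)-\frac{\sigma x^2}{B},\qquad f'(x)\le\lambda+\frac{B\sigma x^2}2.
\]
Since $h$ is odd in $x$, both $h(x,z)/x$ and $\partial_1h(x,z)$ equal $\phi(z)+O(x^2)$. This gives \eqref{Eq:Local} for small $\kappa_0$.

By symmetry and periodicity, $d_i\ge1/2$ on all of $\R^N$. Also $\partial_jG_i=d_i\delta_{ij}+O(|W_{ij}|)$, so $DG$ is strictly diagonally dominant with positive diagonal. As $G(y)-\sigma y$ is bounded, $G$ is a proper local diffeomorphism of $\R^N$, hence a diffeomorphism. Finally, $G_i$ increases in $y_i$. By oddness it equals $0$ at $y_i=0$ and $\sigma$ at $y_i=1$.
\end{proof}

The \emph{symbol} of node $i$ at time $t$ is $k_i(t):=\lfloor G_i(y(t))\rfloor$. We discard the null set of orbits for which some $G_i(y(t))$ is an integer. We always have $y_i(t+1)\le G_i(y(t))$, with equality if $k_i(t)=0$.

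\subsection{Distortion}

For $\mathbf A=(A_1,\dots,A_N)$, let $\mc C(\mathbf A)$ be the set of positive, integrable, locally Lipschitz functions $\rho$ on $Q$ with
\[
|y_i\,\partial_i\log\rho|\le A_i\quad\text{a.e., for all }i.
\]
It is closed under sums. We write $\mc C(A)$ if all $A_i$ equal $A$. A \emph{weight} is a locally Lipschitz function $\chi:Q\to(0,1]$ with $|y_i\partial_i\log\chi|\le g_i$ a.e.\ for all $i$.

\begin{proposition}\label{Prop:Dist}
There are $\kappa_0>0$ and $A_0\ge2$, depending only on $B$ and $h$, with the following property. Let $A\ge A_0$ and $A\le A_i\le2A$. If $\rho\in\mc C(\mathbf A)$ and $\chi$ is a weight, then $\hat\rho:=(\chi\rho/|\det DG|)\circ G^{-1}$ satisfies
\[
|z_i\,\partial_i\log\hat\rho(z)|\le A_i\quad\text{a.e.\ on }(0,\sigma)^N.
\]
\end{proposition}

\begin{proof}
Put $H(x,z)=z\,\partial_2h(x,z)/x$. The function $\partial_2h(x,z)/x=\int_0^1\partial_{12}h(sx,z)\,ds$ is $C^2$, even in $x$ and odd in $z$. Therefore, for $x,z\in(0,1)$,
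\begin{equation}\label{Eq:H}
|H|+|z\,\partial_zH|\le Cz^2,\qquad|x\,\partial_xH|\le Cx^2.
\end{equation}
We have $\diag(y)^{-1}\,DG\,\diag(y)=D+E$, where $D=\diag(d_i)$ and $E_{ij}=W_{ij}H(y_i,y_j)$.

Let $\dot y$ be a tangent vector at $y$, and let a dot denote differentiation along it. Set
\[
z=G(y),\qquad v_i=\dot y_i/y_i,\qquad v_i'=\dot z_i/z_i,\qquad\Gamma=\sum_ig_i|v_i|.
\]

\emph{Expansion.} We have $\dot z_i/y_i=d_iv_i+\sum_jE_{ij}v_j$. By \eqref{Eq:Local}, $d_i$ is comparable to $1+\sigma y_i^2$, and $z_i/(y_id_i)\le1-cg_i\le(1+cg_i)^{-1}$. Solving for $v_i$ and using \eqref{Eq:H}, we get
\[
(1+cg_i)|v_i|\le|v_i'|+C\sum_j|W_{ij}|\,g_j|v_j|.
\]
Multiply by $A_i$ and sum over $i$. The last terms add up to at most $2AC\kappa_0\Gamma$. So for small $\kappa_0$
\begin{equation}\label{Eq:Exp}
\sum_iA_i|v_i|+\tfrac c2A\,\Gamma\le\sum_iA_i|v_i'|.
\end{equation}

\emph{Jacobian.} For small $\kappa_0$, the absolute row sums of $D^{-1}E$ are at most $1/2$. The entries of $(I+D^{-1}E)^{-1}$ are then bounded by $2$. Hence the derivative of $\log|\det DG|$ along $\dot y$ satisfies
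\[
\big|\operatorname{tr}\big((I+D^{-1}E)^{-1}D^{-1}(\dot D+\dot E)\big)\big|\le2\sum_i\frac{|\dot d_i|}{d_i}+4\sum_{i,j}|\dot E_{ij}|.
\]
By parity, $|\partial_{11}h(x,z)|\le Cx$ and $|\partial_{12}h(x,z)|\le Cz$. With (H1) and \eqref{Eq:H}, this gives
\[
|\dot d_i|\le C\sigma y_i^2|v_i|+C\sum_j|W_{ij}|y_j^2|v_j|,\qquad|\dot E_{ij}|\le C|W_{ij}|\big(y_i^2|v_i|+y_j^2|v_j|\big).
\]
So this derivative is at most $C\Gamma$ in absolute value.

The derivative of $\log(\chi\rho/|\det DG|)$ along $\dot y$ is thus bounded by $\sum_iA_i|v_i|+(C+1)\Gamma$. If $A_0\ge2(C+1)/c$, then by \eqref{Eq:Exp} it is bounded by $\sum_iA_i|v_i'|$. Now choose $\dot z$ to be a coordinate vector.
\end{proof}

The transfer operator of the folded system is $\mc L=\sum_k\mc L_k$, where $k$ runs over $\{0,\dots,\sigma-1\}^N$. Here $\mc L_k(\chi\rho)(y)=\hat\rho(z)$, with $z_i=k_i+y_i$ for even $k_i$ and $z_i=k_i+1-y_i$ for odd $k_i$. Since $z_i\ge\max\{y_i,k_i\}$, the proposition gives
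\begin{equation}\label{Eq:Branch}
\mc L_k(\chi\rho)\in\mc C(\mathbf A),\qquad|\partial_i\log\mc L_k(\chi\rho)|\le A_i/k_i\quad\text{if }k_i\ge1.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm:B}}

Let $\rho\in\mc C(A)$ and $b\in(0,1)$. Multiplying one coordinate by $b$ reduces $\rho$ by a factor no smaller than $b^A$. Changing variables, we find that for any set $S$ of nodes, and conditionally on the other coordinates,
\begin{equation}\label{Eq:Minor}
\rho\text{-probability of }\{y_i\le b\text{ for all }i\in S\}\ \ge\ b^{(A+1)|S|}.
\end{equation}
For $a\in(0,1)$ define
\[
\chi_a(y):=\min\{1,\max\{y/a,1/2\}\}^{g(a/2)},\qquad\beta_a:=1-2^{-g(a/2)}.
\]
This function equals $1$ for $y\ge a$ and $1-\beta_a$ for $y\le a/2$. It satisfies $|y(\log\chi_a)'|\le g(y)$.

Take the weight $\chi(y)=\chi_{a_0}(\max_iy_i)$, and put $\rho_0=1$ and $\rho_{s+1}=\mc L(\chi\rho_s)$. By \eqref{Eq:Branch}, all $\rho_s$ lie in $\mc C(A_0)$. By \eqref{Eq:Minor},
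\[
\int\rho_{s+1}=\int\chi\rho_s\le\big(1-\beta_{a_0}(a_0/2)^{(A_0+1)N}\big)\int\rho_s\le(1-e^{-C_2N})\int\rho_s .
\]
Since $\chi=1$ outside $\mc U$, for integer $t$ we get
\[
\Leb(\tau>t)\le\int\prod_{s=0}^t\chi(y(s))\,dy=\int\rho_{t+1}\le(1-e^{-C_2N})^{t+1}.
\]
The theorem follows. \qed

\section{Large Deviations Uniformly in Time}\label{Sec:LD}

In this section the network is arbitrary. Fix $A\ge A_0$, an integer $M\ge1$, and $a_1,\dots,a_N\in(0,1]$.

We replace $\mu$ by a measure in the cone. Under $\nu$, the signs of the $x_i(0)$ are independent and uniform, and independently $y(0)$ has density
\[
\rho_0(y)=\prod_iZ_i^{-1}\min\{1,(a_i/y_i)^A\}.
\]
The normalizing constants satisfy $a_i\le Z_i\le a_iA/(A-1)$. Thus $\rho_0\in\mc C(A)$, and
\begin{equation}\label{Eq:MuNu}
\mu\le e^{N/(A-1)}\nu.
\end{equation}
By the sign symmetry of $F$, the signs of the $x_i(t)$ are independent and uniform given the folded orbit.

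Call node $i$ \emph{fresh} at time $t\ge1$ if $k_i(t-1)\ge M$, and fresh at time $0$ if $a_i=1$. Let $\mc F(t)$ be the set of fresh nodes. By \eqref{Eq:Local}, $G_i\ge c\sigma y_i^3$. So for $t\ge1$
\begin{equation}\label{Eq:NotFresh}
i\notin\mc F(t)\quad\Longrightarrow\quad y_i(t-1)\le b_\sigma:=(M/c\sigma)^{1/3}.
\end{equation}

\begin{lemma}[Equidistribution]\label{Lem:Fresh}
Let $\varphi_j:\T\to[-1,1]$ have zero mean. For all $t\ge0$ and $\beta>0$,
\[
\nu\Big(\Big|\sum_{j\in\mc F(t)}\varphi_j(x_j(t))\Big|>\beta N\Big)\le2\exp\Big(\frac{AN}M-\frac{\beta^2N}2\Big).
\]
\end{lemma}

\begin{proof}
Let $t\ge1$. Given $k(t-1)=k$, the density of $y(t)$ is proportional to $\mc L_k\mc L^{t-1}\rho_0$. Condition also on the coordinates that are not fresh. By \eqref{Eq:Branch}, the logarithm of the density of the fresh coordinates oscillates by at most $AN/M$. So the law of $(x_j(t))_{j\in\mc F(t)}$ is at most $e^{AN/M}\Leb$. For $t=0$ this law is $\Leb$. Now apply Hoeffding's inequality (Appendix~\ref{App:Tools}).
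\end{proof}

\begin{lemma}[Capture]\label{Lem:Capture}
Let $a\in(0,1)$ and $p=\beta_a(a/2)^{A+1}$. For every set $S$ of nodes and every finite set $\mc T$ of times,
\[
\nu\big(y_i(u)>a\text{ for all }i\in S,\ u\in\mc T\big)\le e^{-p|S||\mc T|}.
\]
\end{lemma}

\begin{proof}
The function $\chi=\prod_{i\in S}\chi_a(y_i)$ is a weight. Apply \eqref{Eq:Minor} to one coordinate at a time. This gives $\int\chi\rho\le(1-p)^{|S|}\int\rho$ for all $\rho\in\mc C(A)$. Insert $\chi$ at each time in $\mc T$, as in the proof of Theorem~\ref{Thm:B}.
\end{proof}

Write $\lambda_i(u)=\lambda_i(y(u))$, and fix $\eta_*>0$. Call node $i$ \emph{delayed} at time $t\ge1$ if it is not fresh at time $t$, although
\begin{equation}\label{Eq:Delayed}
\sum_{u=s}^{t-1}\log\lambda_i(u)\ge\eta_*(t-s)-1\quad(0\le s<t),\qquad\log a_i+\sum_{u=0}^{t-1}\log\lambda_i(u)\ge\eta_*t-1.
\end{equation}

\begin{lemma}[Release]\label{Lem:Release}
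Suppose that $10e^Ab_\sigma\le\eta_*$. For all $t\ge1$ and $\beta>0$, the $\nu$-probability that at least $\beta N$ nodes are delayed at time $t$ is at most $2^N(10e^Ab_\sigma/\eta_*)^{\beta N}$.
\end{lemma}

\begin{proof}
Let $i$ be delayed. Let $s_i\in[0,t-1]$ be minimal such that $k_i(u)=0$ for $s_i\le u<t-1$. By \eqref{Eq:Local}, $y_i(u+1)\ge\lambda_i(u)y_i(u)$ for these $u$. Put $b_i=5b_\sigma e^{-\eta_*(t-s_i)}$. From \eqref{Eq:NotFresh}, \eqref{Eq:Delayed} and $\lambda_i(t-1)\le3/2$, we deduce that
\begin{equation}\label{Eq:Entry}
\text{either }\ s_i=0,\ y_i(0)\le a_ib_i,\qquad\text{or }\ s_i\ge1,\ k_i(s_i-1)\ge1,\ y_i(s_i)\le b_i.
\end{equation}

Now fix a set $S$ of nodes and deterministic times $(s_i)_{i\in S}$. We claim that \eqref{Eq:Entry} holds for all $i\in S$ with probability at most $\prod_{i\in S}2e^Ab_i$. Let $S_s=\{i\in S:s_i=s\}$, and define
\[
\tilde\rho_0=\rho_0\prod_{i\in S_0}\min\Big\{1,\frac{a_i^2b_i^2}{y_i^2}\Big\},\qquad
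\tilde\rho_s=\prod_{i\in S_s}\min\Big\{1,\frac{b_i^2}{y_i^2}\Big\}\sum_{k:\,k_i\ge1\ \forall i\in S_s}\mc L_k\tilde\rho_{s-1}.
\]
The probability in question is at most $\int\tilde\rho_{t-1}$. Each node receives at most one of the extra factors. So by \eqref{Eq:Branch} and induction, $\tilde\rho_s\in\mc C(\mathbf A)$, where $A_i=A+2\le2A$ for $i\in S_0\cup\dots\cup S_s$ and $A_i=A$ otherwise.

In each term $\mc L_k\tilde\rho_{s-1}$, the conditional density of the coordinates in $S_s$ is at most $e^{A|S_s|}$, again by \eqref{Eq:Branch}. Since $\int_0^1\min\{1,b^2/y^2\}\,dy\le2b$, we obtain
\[
\int\tilde\rho_s\le\Big(\prod_{i\in S_s}2e^Ab_i\Big)\int\tilde\rho_{s-1}.
\]
Also $\int\tilde\rho_0\le\prod_{i\in S_0}2b_i$, because $Z_i\ge a_i$. This proves the claim. It remains to sum over the times $s_i$, using $\sum_{j\ge1}e^{-\eta_*j}\le1/\eta_*$, and over the sets $S$ with $\lceil\beta N\rceil$ elements.
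\end{proof}

\section{Proof of Theorem~\ref{Thm:A}}\label{Sec:Ring}

Put
\[
\gamma=K(0)-K(w),\qquad q=K(0)/\gamma\in(0,1),\qquad U(r)=\int_0^rK.
\]
By continuity $\Phi(0)=0$, that is, $U(w)=\theta$. Since $K$ is bounded, and Lipschitz near $0$ and $\pm w$, we have for $r_0\in\{0,\pm w\}$ and all real $r$
\begin{equation}\label{Eq:Taylor}
K(r_0+r)=K(r_0)+O(|r|),\qquad U(r_0+r)=U(r_0)+K(r_0)r+O(r^2).
\end{equation}
As $\Phi(r)=U(r)-U(r-w)-\theta$, it follows that $\Phi(r)=\gamma r+O(r^2)$ and $\Phi(w+r)=-\gamma r+O(r^2)$. With Definition~\ref{Def:Bump}, this gives
\begin{equation}\label{Eq:PhiLower}
|\Phi(r)|\ge c\,\dist(r,\{0,w\}+\Z).
\end{equation}

It is convenient to give the system a fictitious past of length $T_0$. For $-T_0\le u<0$ we \emph{define} $\log\lambda_i(u):=\kappa\Phi(r_i)$.

\subsection{Choice of Constants and of the Good Set}\label{Sec:Constants}

The constants are chosen in the following order.
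\begin{enumerate}
\item $\delta>0$ is small, depending on $B,h,K,\theta,\eps$, and $\eta=\delta^{3/2}$. Take any $\kappa\in(0,\delta^2]$, and put $\eta_*=\kappa\gamma\eta/4$.
\item $A=\max\{A_0,1+8\delta^{-4}\}$ and $M=\lceil8A\delta^{-4}\rceil$.
\item $\sigma$ is so large that $b_\sigma\le\delta^2$ and $2(10e^Ab_\sigma/\eta_*)^{\delta^2}\le e^{-1}$.
\item $a\le1/4$ is so small that, by \eqref{Eq:Local},
\begin{equation}\label{Eq:Trap}
y_i\le a\quad\Longrightarrow\quad G_i\le e^{\eta_*/8}\lambda_iy_i<1.
\end{equation}
Let $p$ be given by Lemma~\ref{Lem:Capture}.
\item We cut the ring into $P$ equal arcs, called \emph{blocks}. Since $K$ has bounded variation, $|\lambda_{i+1}-\lambda_i|\le C\kappa/N$. So we can choose $P$, independent of $N$, such that $|\log\lambda_i(u)-\log\lambda_j(u)|\le\eta_*/4$ for all $i,j$ in one block and all $u\ge-T_0$.
\item $n=\lceil4P/(p\delta^2)\rceil$ and $n_0=\lceil4\eta_*^{-1}\log(1/a)\rceil$. The integer $T_0$ is at least $\delta^{-2}$ and at least $4(n+n_0)/\eta_*$.
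\item $c_1=\min\{\delta^4/20,\ p\delta^2/(4P),\ \eta_*^2/32\}$ and $T=\lfloor e^{c_1N}\rfloor$. Finally, $N$ is large.
\end{enumerate}

Call an initial condition in the box \emph{good} if the following hold for all $0\le t\le T$.
\begin{itemize}
\item[(G1)] For every node $i$, and all arcs $J\subset\R/\Z$ and $I\subset\T$,
\[
\Big|\sum_{j\in\mc F(t)}K(r_i-r_j)\big(\phi(y_j(t))-1\big)\Big|\le C\delta^2N,\qquad
\Big|\sum_{j\in\mc F(t),\,r_j\in J}\big(\mathbf 1_I(x_j(t))-\Leb(I)\big)\Big|\le2\delta^2N.
\]
\item[(G2)] If $t\ge1$, fewer than $\delta^2N$ nodes are delayed at time $t$.
\item[(G3)] For every set $\mc T\subset\{0,\dots,T\}$ of $n$ times, fewer than $\delta^2N/P$ nodes satisfy $y_i(u)>a$ for all $u\in\mc T$.
\end{itemize}

For (G1) it suffices to apply Lemma~\ref{Lem:Fresh}, with $\beta=\delta^2$, to $O(N^4)$ families of functions, since arcs can be approximated by arcs with endpoints in $N^{-1}\Z$. So (G1) fails at a given time with $\nu$-probability $O(N^4e^{-3\delta^4N/8})$. By Lemma~\ref{Lem:Release}, (G2) fails at a given time with $\nu$-probability at most $e^{-N}$. By Lemma~\ref{Lem:Capture}, (G3) fails with $\nu$-probability at most
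\[
(T+1)^n\,2^Ne^{-pn\delta^2N/P}\le2^Ne^{-pn\delta^2N/(2P)}\le e^{-N}.
\]
Summing over $t$ and using \eqref{Eq:MuNu}, we find that the initial conditions that are not good have $\mu$-measure at most $\frac12e^{-c_1N}$. From now on we fix a good one, and the argument is deterministic.

\subsection{Reduction to the Set of Fresh Nodes}

Define
\[
Y(r,t)=\frac1N\sum_{j\in\mc F(t)}K(r-r_j)-\theta\quad(t\ge0),\qquad Y(r,t)=\Phi(r)\quad(t<0).
\]

\begin{lemma}\label{Lem:Field}
For every node $i$ and all $-T_0\le s<t\le T$,
\[
\Big|\sum_{u=s}^{t-1}\big(\log\lambda_i(u)-\kappa Y(r_i,u)\big)\Big|\le C\kappa\big(\delta^2(t-s)+1\big).
\]
\end{lemma}

\begin{proof}
The terms with $u<0$ vanish, so assume $s\ge0$. Since $\kappa\le\delta^2$,
\[
\kappa^{-1}\log\lambda_i(u)=\frac1N\sum_jK(r_i-r_j)\phi(y_j(u))-\theta+O(\delta^2).
\]
Let $\mc E(u)$ be the set of nodes $j\notin\mc F(u)$ with $y_j(u)>\delta$. The other nodes that are not fresh have $\phi(y_j(u))=O(\delta^2)$, because $\phi$ is even and vanishes at $0$. By (G1),
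\[
|\kappa^{-1}\log\lambda_i(u)-Y(r_i,u)|\le C\delta^2+C|\mc E(u)|/N.
\]
By \eqref{Eq:NotFresh}, a node in $\mc E(u)$ is fresh at time $u+1$. Between two visits to $\mc E$, it therefore passes a time $u'$ at which it belongs to $\mc F(u')\setminus\mc F(u'+1)$. At that time $y_j(u')\le\delta^2$. By (G1), at most $3\delta^2N$ fresh nodes satisfy this at any given time. Hence $\sum_{u=s}^{t-1}|\mc E(u)|\le N+3\delta^2N(t-s)$.
\end{proof}

\subsection{Evolution of the Edges}

We shall construct real numbers $\xi(t)$ and $\zeta(t)$ such that $Y(\cdot,t)$ changes sign near $\xi(t)$ and near $w+\zeta(t)$. We set them equal to $0$ for $t<0$. Let $\bar\xi(t)$ and $\bar\zeta(t)$ be their averages over the times $-T_0\le u<t$, taken to be $0$ for $t=-T_0$, and let $\omega=\bar\zeta-\bar\xi$. Thus
\begin{equation}\label{Eq:Mean}
\bar\xi(t+1)=\bar\xi(t)+\frac{\xi(t)-\bar\xi(t)}{t+T_0+1},
\end{equation}
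and likewise for $\zeta$. We prove the following statements by induction on $t\le T$:
\begin{gather}
\xi(t)-\bar\xi(t)\le\delta,\qquad\bar\zeta(t)-\zeta(t)\le\delta,\qquad|\xi(t)-\bar\xi(t)|\le C\delta,\label{Eq:I1}\\
-2\delta\le(1-q)\,\omega(t+1)\le(1-2q)_+\delta+2\eta,\label{Eq:I2}
\end{gather}
and, for all real $r$,
\begin{equation}\label{Eq:I3}
\begin{aligned}
Y(r,t)&=\Phi(r-\bar\xi(t))+O(\delta),\\
Y(r,t)&=\gamma(r-\xi(t))+O\big(\delta^2+|r-\bar\xi(t)|^2\big),\\
Y(w+r,t)&=\gamma(\zeta(t)-r)+O\big(\delta^2+|r-\bar\xi(t)|^2\big).
\end{aligned}
\end{equation}
They hold for $t<0$. Let $t\ge0$, and assume them at all earlier times. In particular $\omega(t)=O(\delta)$.

The unspecified constants in \eqref{Eq:I1} and \eqref{Eq:I3} at earlier times are used only in Step 1, where they determine how small $\delta$ must be. They do not enter the constants obtained in Step 4, so they do not grow with $t$. Below, $\bar\xi$, $\bar\zeta$ and $\omega$ without an argument are taken at time $t$.

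\medskip\noindent{\bf Step 1: Time averages of the field.} For $-T_0\le s<t$, let $\langle\cdot\rangle_s$ be the average over the times $s\le u<t$. By \eqref{Eq:Mean} and \eqref{Eq:I1},
\[
(t-s)\big(\langle\xi\rangle_s-\bar\xi\big)=(s+T_0)\big(\bar\xi-\bar\xi(s)\big)\le(s+T_0)\sum_{u=s}^{t-1}\frac{\delta}{u+T_0+1}\le(t-s)\delta.
\]
The same argument applies to $\zeta$. So for every $s$
\begin{equation}\label{Eq:Avg}
\langle\xi\rangle_s\le\bar\xi+\delta,\qquad\langle\zeta\rangle_s\ge\bar\zeta-\delta.
\end{equation}
By \eqref{Eq:Mean} and \eqref{Eq:I1} again,
\begin{equation}\label{Eq:Drift}
|\bar\xi-\bar\xi(u)|\le C\delta\sum_{j=u+T_0+1}^{t+T_0}\frac1j\le C\delta\Big(1+\log\frac{t+T_0}{u+T_0+1}\Big).
\end{equation}
The last expression decreases in $u$, and $\int_0^1(1-\log x)^2dx<\infty$. Hence $\langle|\bar\xi-\bar\xi(\cdot)|^2\rangle_s=O(\delta^2)$, uniformly in $s$. We may therefore average \eqref{Eq:I3}. The three expansions hold for $\langle Y\rangle_s$, with $\langle\xi\rangle_s$ and $\langle\zeta\rangle_s$ in place of $\xi(t)$ and $\zeta(t)$.

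Define the arcs
\[
J_{\rm in}=[\bar\xi+\delta+\eta,\ w+\bar\zeta-\delta-\eta],\qquad J_{\rm out}=[w+\bar\zeta+\eta,\ 1+\bar\xi-\eta].
\]
We claim that
\begin{equation}\label{Eq:Signs}
\langle Y(r,\cdot)\rangle_s\ge\frac{\gamma\eta}2\quad(r\in J_{\rm in},\ \text{all }s),\qquad
\langle Y(r,\cdot)\rangle_{-T_0}\le-\frac{\gamma\eta}2\quad(r\in J_{\rm out}).
\end{equation}
If $r-\bar\xi$ is farther than a large constant times $\delta$ from $\{0,w\}+\Z$, this follows from the first expansion and \eqref{Eq:PhiLower}. Otherwise we use the second or the third expansion, whose error is then $O(\delta^2)\le\gamma\eta/2$. On $J_{\rm in}$ the main term is at least $\gamma\eta$, by \eqref{Eq:Avg}. On $J_{\rm out}$ it is at most $-\gamma\eta$, because $\langle\xi\rangle_{-T_0}=\bar\xi$ and $\langle\zeta\rangle_{-T_0}=\bar\zeta$.

\medskip\noindent{\bf Step 2: All but $\delta^2N$ nodes of $J_{\rm in}$ are fresh.} For $t=0$ these nodes have $\Phi(r_i)>0$, so they are fresh. Let $t\ge1$. By \eqref{Eq:Signs} and Lemma~\ref{Lem:Field}, they satisfy
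\[
\sum_{u=s}^{t-1}\log\lambda_i(u)\ge\eta_*(t-s)-1\qquad(-T_0\le s<t).
\]
Since $\log a_i=\min\{0,\kappa T_0\Phi(r_i)\}$, the cases $s=0$ and $s=-T_0$ give the second condition in \eqref{Eq:Delayed}. So those among them that are not fresh are delayed, and (G2) applies.

\medskip\noindent{\bf Step 3: All but $\delta^2N$ nodes of $J_{\rm out}$ are not fresh and satisfy $y_i(t)\le e^{-c_1t}$.} For $t=0$ this is clear, since these nodes have $\Phi(r_i)<0$. Let $t\ge1$ and $L=t+T_0$. Consider a block that contains a node $i_0$ of $J_{\rm out}$. By \eqref{Eq:Signs}, Lemma~\ref{Lem:Field} and $T_0\ge\delta^{-2}$,
\[
\sum_{u=-T_0}^{t-1}\log\lambda_{i_0}(u)\le-\eta_*L.
\]
Apply Pliss's lemma (Appendix~\ref{App:Tools}) to $-\log\lambda_{i_0}\le1$. By the choice of $P$, it yields at least $\eta_*L/2$ times $u\in[-T_0,t)$ such that, for \emph{every} node $i$ of the block,
\begin{equation}\label{Eq:Pliss}
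\sum_{s=u}^{u'-1}\log\lambda_i(s)\le-\frac{\eta_*}4(u'-u)\qquad(u<u'\le t).
\end{equation}
Discard the first $n_0$ of these times, and let $\mc T$ consist of the next $n$. By the choice of $T_0$, each $u\in\mc T$ satisfies $u+T_0\ge n_0$ and $t-u\ge\eta_*L/4$.

Suppose that $u\in\mc T$, $u\ge0$ and $y_i(u)\le a$. Then \eqref{Eq:Trap}, \eqref{Eq:Pliss} and induction on $u'$ give
\begin{equation}\label{Eq:Sink}
y_i(u')\le a\,e^{-\eta_*(u'-u)/8}\qquad(\max\{u,0\}\le u'\le t).
\end{equation}
If $\mc T$ contains no negative time, then by (G3) all but $\delta^2N/P$ nodes of the block have such a time $u$.

If $\mc T$ contains a time $u<0$, then \eqref{Eq:Pliss} gives $\kappa\Phi(r_i)\le-\eta_*/4$ throughout the block. Hence
\[
y_i(0)\le a_i=e^{\kappa(u+T_0)\Phi(r_i)}\prod_{s=u}^{-1}\lambda_i(s)\le a\prod_{s=u}^{-1}\lambda_i(s),
\]
and the same induction proves \eqref{Eq:Sink} for every node of the block.

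Now \eqref{Eq:Sink} gives $y_i(t)\le e^{-\eta_*^2L/32}\le e^{-c_1t}$. It also gives $y_i(t-1)\le a$, so that $k_i(t-1)=0$ and $i$ is not fresh. We conclude by summing over the blocks.

\medskip\noindent{\bf Step 4: Closing the induction.} The rest of the ring consists of two arcs of length $\delta+2\eta$, one at each end of $J_{\rm in}$. Let $m^-N$ and $m^+N$ be the numbers of fresh nodes in the left and in the right one. Then $0\le m^\pm\le\delta+3\eta$. Put
\[
\alpha^\pm=\delta+\eta-m^\pm\in[-2\eta,\delta+\eta],\qquad r^-=\bar\xi+\alpha^-,\qquad r^+=\bar\zeta-\alpha^+,
\]
and define
\[
\xi(t)=qr^-+(1-q)r^+,\qquad\zeta(t)=qr^++(1-q)r^-.
\]

By Steps 2 and 3, and because $K$ has bounded variation, $Y(r,t)+\theta$ equals $\int_{J_{\rm in}}K(r-r')\,dr'$, plus the contribution of the two short arcs, plus $O(\delta^2)$. The first line of \eqref{Eq:I3} follows at once. For the other two we use \eqref{Eq:Taylor}. Up to $O(\delta^2+|r-\bar\xi|^2)$,
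\begin{align*}
Y(r,t)&=K(0)(r-\bar\xi-\delta-\eta)-K(w)(r-\bar\zeta+\delta+\eta)+m^-K(0)+m^+K(w)\\
&=K(0)(r-r^-)-K(w)(r-r^+)=\gamma(r-\xi(t)).
\end{align*}
In the same way, and with the same error, $Y(w+r,t)=K(w)(r-r^-)-K(0)(r-r^+)=\gamma(\zeta(t)-r)$. This proves \eqref{Eq:I3}.

Next,
\[
\xi(t)-\bar\xi=q\alpha^-+(1-q)(\omega-\alpha^+),\qquad\bar\zeta-\zeta(t)=q\alpha^++(1-q)(\omega-\alpha^-).
\]
Both are $O(\delta)$. By \eqref{Eq:I2} at time $t-1$, both are at most
\[
q(\delta+\eta)+(1-2q)_+\delta+4\eta\le\max\{q,1-q\}\,\delta+5\eta\le\delta.
\]
The last inequality is where the stability of the bump, $0<q<1$, is used. This proves \eqref{Eq:I1}.

Finally, $\zeta(t)-\xi(t)=(2q-1)(\omega-\alpha^--\alpha^+)$. So \eqref{Eq:Mean} gives
\[
\omega(t+1)=\omega+\frac{2}{t+T_0+1}\Big((1-2q)\frac{\alpha^-+\alpha^+}2-(1-q)\omega\Big).
\]
Thus $(1-q)\omega(t+1)$ is a convex combination of $(1-q)\omega$ and $(1-2q)(\alpha^-+\alpha^+)/2$. Both numbers lie in the interval in \eqref{Eq:I2}. The induction is complete.

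\subsection{End of the Proof}

Put $\ell(t)=\bar\xi(t)$. The arc $[\ell(t),\ell(t)+w]$ differs from $J_{\rm in}$, and from the complement of $J_{\rm out}$, by arcs of length $O(\delta)$. Step 3 gives the first property in Definition~\ref{Def:Chimera}, and Step 2 with (G1) gives the second, with $C\delta$ in place of $\eps$. The bound on $|\ell(t)-\ell(s)|$ follows from the first inequality in \eqref{Eq:Drift}. For small $\delta$ this proves a).

At each time $t\le T$ some node has $|x_i(t)|\ge1/2$, so $\tau>e^{c_1N}$. Finally, $\mu\le e^{C\kappa T_0N}\Leb$. By Theorem~\ref{Thm:B}, $\mu(\tau>e^{C_1N})\le\frac12e^{-c_1N}$ for $C_1=C_2+1$ and large $N$. This proves b). \qed

\section{Conclusions and Further Developments}

On the rings studied here, chimeras and global synchronization are compatible. Synchrony is the fate of almost every orbit, yet the chimera is what one observes for an exponentially long time. The long memory that makes the system non-hyperbolic is also what stabilizes the edges, and it limits the displacement of the pattern to a logarithm of time.

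\subsection{Open problems and new research directions}

\begin{enumerate}
\item The proof needs a synchronous state that the coupling does not move. It does not apply to the Kuramoto--Sakaguchi ring simulated in \cite{WO}.

\textbf{Problem:} \emph{treat couplings of the form $h(x,z)=\varphi(z-x)$.}

\item Theorem~\ref{Thm:A} needs weak coupling, a large degree $\sigma$, and a kernel that changes sign.

\textbf{Problem:} \emph{construct such chimeras for $\sigma=2$, or on rings with nonnegative weights.}

\item Our exponents $c_1$ and $C_1$ do not match.

\textbf{Problem:} \emph{decide whether $N^{-1}\log\tau$ converges, and whether the rescaled lifetime has an exponential law.}
\end{enumerate}

\appendix

\section{Examples}\label{App:Ex}

Let $f(x)=\sigma x-\pi^{-1}(\sigma-\lambda)\sin\pi x$. Then $|f''(x)|\le\pi^2\sigma x$. With $u=\pi x$,
\[
xf'(x)-f(x)=\pi^{-1}(\sigma-\lambda)(\sin u-u\cos u).
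\]
The function $(\sin u-u\cos u)/u^3=\int_0^1s^2\,\frac{\sin us}{us}\,ds$ decreases on $(0,\pi]$ to $\pi^{-2}$. So $xf'-f\ge\sigma x^3/2$, and (H1) holds with $B=10$. For $h(x,z)=\pi^{-1}\sin\pi x\,(1-\cos\pi z)$, which gives \eqref{Eq:Example}, and for its diffusive version, we have $\phi(z)=1-\cos\pi z$. So (H2) holds.

Let $K(r)=\cos2\pi r$ and $0<\theta<1/2\pi$. Take $w\in(1/4,1/2)$ with $\sin2\pi w=2\pi\theta$. Then $K(w)<0$, and $\Phi(r)=\pi^{-1}\sin(\pi w)\cos(2\pi r-\pi w)-\theta$ has the required signs.

Let $K=1$ within distance $R$ of $0$ and $K=-1$ elsewhere, where $0<\theta<R\le1/3$. Take $w=2R-\theta\in(R,1-R)$. Then $K(w)=-1$ and $\Phi(r)=2(\Lambda(r)-R)$, where $\Lambda(r)$ is the length of the intersection of $[r-w,r]$ with $[-R,R]$ in $\R/\Z$. For $r\in(0,w)$ we have $\Lambda(r)=\min\{r,R\}+\min\{w-r,R\}>R$. For $r\in(w,1)$ we have $\Lambda(r)=(R-r+w)_++(R-1+r)_+<R$.

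\section{Two Classical Inequalities}\label{App:Tools}

{\bf Hoeffding's inequality} \cite{Ho}. \emph{If $X_1,\dots,X_n$ are independent, centred, and take values in $[-1,1]$, then $\mathbb P(|\sum_jX_j|>s)\le2e^{-s^2/(2n)}$ for all $s>0$.}

\medskip\noindent{\bf Pliss's lemma} \cite{Pl}. \emph{Let $b_0,\dots,b_{L-1}\le1$ have sum at least $2\beta L$, where $\beta>0$. Then at least $\beta L$ indices $u<L$ satisfy $\sum_{s=u}^{u'-1}b_s\ge\beta(u'-u)$ for all $u<u'\le L$.}

\begin{proof}
Let $S(u)=\sum_{s<u}(b_s-\beta)$ and $m(u)=\min_{u\le u'\le L}S(u')$. The function $m$ is nondecreasing, with $m(0)\le0$ and $m(L)\ge\beta L$. If $m(u)<m(u+1)$, then $m(u)=S(u)$. In that case $u$ has the required property, and $m(u+1)-m(u)\le S(u+1)-S(u)\le1$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:C}}

Take $\delta$ small, depending on $B,h,\eps,\theta,\gamma_0,\bar K$. Let $\kappa\le\delta^2$ and $\eta_*=\kappa\gamma_0/4$. Choose $A,M,\sigma,a$ as in Section~\ref{Sec:Constants}, with $a\le\delta$, and put $c_1=\min\{\delta^4/20,\eta_*\}$. As in that section, (G1) and (G2) hold up to time $e^{c_1N}$, outside a set of $\mu$-measure at most $\frac12e^{-c_1N}$. In (G1) we now use $K_{ij}$ in place of $K(r_i-r_j)$, and the set $S$ in place of the arc $J$.

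We show by induction that $\log\lambda_i(t)\ge2\eta_*$ for $i\in S$, and $\log\lambda_i(t)\le-2\eta_*$ for $i\notin S$. Assume this at all times in $[0,t)$. By \eqref{Eq:Trap}, the nodes outside $S$ are not fresh and satisfy $y_i(t)\le ae^{-\eta_*t}$. The nodes of $S$ that are not fresh are delayed, so by (G2) there are fewer than $\delta^2N$ of them. By (G1),
\[
\kappa^{-1}\log\lambda_i(t)=\frac1N\sum_{j\in S}K_{ij}-\theta+O(\delta^2),
\]
with a constant that depends also on $\bar K$ and $\theta$. For small $\delta$ this closes the induction.

Equidistribution on $S$ follows from (G1) and (G2). Since $|S|\ge\theta N/\bar K$, it implies $\tau>e^{c_1N}$. The upper bound on $\tau$ follows from Theorem~\ref{Thm:B} and $\mu\le a^{-N}\Leb$. \qed

\end{document}
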